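\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}

\begin{document}

\title[Blow-up in a cross-diffusive SIS model]{Finite-time blow-up in a cross-diffusive SIS epidemic model with mass action incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem in a ball $\Omega\subset\mathbb R^n$ for the SIS epidemic model
$$
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta SI+\gamma I,\\
I_t=d_I\Delta I+\beta SI-(\gamma+\mu)I,
\end{cases}
$$
in which the susceptible avoid the infected. All solutions are global when $\chi=0$. We prove that the repulsive term produces finite-time blow-up in every dimension $n\ge3$, for all constants $d_S,d_I,\chi,\beta,\gamma>0$ and $\mu\ge0$. It suffices to place a fixed amount of susceptibles, however small, on a sufficiently small spherical shell. The dimension is optimal among radial solutions: in a disc, all of them are global. Both proofs rest on an integral comparison principle which does not require equal diffusion rates.
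\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kermack and McKendrick \cite{KM}, the basic description of contagion has been the mass action law, according to which new cases arise at the rate $\beta SI$. Here $S$ and $I$ are the densities of susceptible and infected individuals. If both groups diffuse and the susceptible also move down the gradient of $I$, one arrives at the problem
\begin{equation}\label{SIS}
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta SI+\gamma I,&x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta SI-(\gamma+\mu)I,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,\\
S(\cdot,0)=S_0,\quad I(\cdot,0)=I_0,&x\in\Omega.
\end{cases}
\end{equation}
The diffusion rates $d_S,d_I$, the strength of avoidance $\chi$, the transmission rate $\beta$ and the recovery rate $\gamma$ are positive constants, and $\mu\ge0$ is the mortality due to the disease.

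Two neighbouring problems are well understood. Without cross-diffusion, solutions are global and bounded in every dimension, even for the incidence $\beta S^qI^p$ \cite{DW,PW}. With the standard incidence $\beta SI/(S+I)$, the same is true for every $\chi>0$ \cite{LPX}. Li and Xiang \cite{LX} combined cross-diffusion with the incidence $\beta S^qI^p$. For \eqref{SIS}, their theorems give boundedness if $n=1$, or if $n\le3$ and $\chi$ lies below a threshold depending on the data. They also pointed out that the natural entropy identity contains the uncontrolled term $\int_\Omega S|\nabla I|^2/I$. Unbounded infection forces were further studied by Tao and Winkler \cite{TW1}, who in \cite{TW2} obtained global smooth solutions in three dimensions when the taxis saturates at large densities. For logarithmic sensitivity, see \cite{LSTZ}.

To our knowledge, it has remained open whether \eqref{SIS} itself is globally solvable for large data when $n\ge2$. Repulsion is usually regarded as regularizing, and with linear signal production it leads to a Lyapunov functional \cite{CLM}. The published examples of blow-up under repulsion that we know of concern a consumed signal which is replenished through the boundary \cite{AKK,WW}. We obtain the following results in a ball, for all values of the parameters.
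\begin{itemize}
\item[(R1)] \textbf{If $n\ge3$, solutions of \eqref{SIS} can blow up in finite time.} Let $\bar S_0\ge0$ and $I_0>0$ be smooth and radial on $\overline\Omega$. Let $\varphi\ge0$, $\varphi\not\equiv0$, be smooth, radial and supported in $\{1<|x|<2\}$. Then the solution with
$$S_0(x)=\bar S_0(x)+\rho^{-n}\varphi(x/\rho)$$
blows up for every sufficiently small $\rho>0$; see Theorem \ref{main}.
\item[(R2)] \textbf{If $n=2$, every radial solution is global}, whatever its mass; see Theorem \ref{plane}.
\end{itemize}
Thus, for $n\ge3$, blow-up data are $L^1$-dense among nonnegative radial data. Blow-up occurs for arbitrarily small total population, and hence for arbitrarily small basic reproduction number.

The following picture guides the proof of (R1), but is not used in it. The susceptible flee towards the centre, and the infection which they feed follows them. At distance $\xi$ behind a front of radius $R$ and speed $c$, one expects $I\sim c\xi$ and $S\sim c/\xi$. The front then carries a mass of order $cR^{n-1}\ln(1/R)$. Because of the logarithm, it leaves only a small fraction of this mass behind when $R$ is halved. Hence $R^n$ decreases almost linearly in time, which for $n\ge3$ is too fast for diffusion to interfere. Imploding shells are known for the attractive Keller--Segel system \cite{HMV}, where they are driven by self-attraction.

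We construct no profile and use no linear stability theory. Our main tool is an identity for $e^{I-B}$, where $B$ is an arbitrary function of radius, time and the cumulative mass of $S$ (Lemma \ref{identity}). It yields a comparison principle, from which we deduce that any ejection of mass from the front must be preceded by a larger ejection on a smaller scale. Since the mass is finite, there are no significant ejections. We borrow the use of cumulative mass from \cite{JL}, the doubling of variables from the theory of viscosity solutions \cite{IL}, and the signal-weighted functional in Lemma \ref{cavity} from arguments such as \cite{Tao}.

Section 2 contains the local theory and the identity. Section 3 develops a priori estimates for concentrated data. We prove (R1) in Section 4 and (R2) in Section 5. The letters $c,C$ denote positive constants which may change from line to line, also when they occur as exponents.

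\section{Preliminaries and local well-posedness}

Throughout, $\Omega$ is a ball centred at $0$, the data are radial, and $r=|x|$. After a dilation, $\Omega$ is the unit ball. With $D_0=d_S+d_I$, we take $D_0t$, $\beta S/D_0$ and $\chi I/D_0$ as new variables. This gives
\begin{equation}\label{norm}
S_t=a\Delta S+\nabla\cdot(S\nabla I)-k_1SI+k_2I,\qquad I_t=d\Delta I+SI-k_3I,
\end{equation}
with positive constants satisfying $a+d=1$ and $k_2\le k_1k_3$.

\begin{lemma}\label{local}
Let $0\le S_0\in C(\overline\Omega)$ and $0\le I_0\in W^{1,\infty}(\Omega)$, $I_0\not\equiv0$. There is a unique maximal classical solution on an interval $[0,T_m)$. It is radial, and positive for $t>0$. If $T_m<\infty$, then $\limsup_{t\nearrow T_m}\|S(\cdot,t)\|_{L^\infty}=\infty$. Moreover,
\begin{equation}\label{L1}
\int_\Omega(S+I)\le C,\qquad\int_0^t\!\!\int_\Omega SI\le C(1+t),\qquad I\ge e^{-k_3t}e^{td\Delta}I_0,
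\end{equation}
where $C$ depends on the data only through $\int_\Omega(S_0+I_0)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.3]{LX}, a unique positive solution exists as long as $\|S\|_{L^\infty}+\|I\|_{W^{1,q}}$ stays bounded, where $q>\max\{2,n\}$. On a finite time interval, a bound for $S$ gives one for $\|I\|_{W^{1,q}}$ by linear theory. For \eqref{L1}, note that $\int_\Omega(S+k_1I)$ is nonincreasing, integrate the second equation, and use the comparison principle.
\end{proof}

Away from the origin the problem is one-dimensional, and this gives polynomial bounds.

\begin{lemma}\label{poly}
Let $0<r_0\le1$, $U=(r_0/2,2r_0)\cap(0,1]$, $t<T_m$ and $K\ge2$. Assume $r_0^2S_0+I_0+r_0|I_0'|\le K$ on $U$. Then the following hold on $\{r_0\}\times[0,t]$, with $C$ depending only on the parameters and on a bound for the total mass.
\begin{itemize}
\item[(i)] $S+I+|I_r|\le(K/r_0)^C$.
\item[(ii)] If $n=2$ and $I\le K$ on $U\times[0,t]$, then $r_0^2S+r_0|I_r|\le K^C$.
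\end{itemize}
\end{lemma}

\begin{proof}
Pass to the variables $r/r_0$, $t/r_0^2$, $r_0^2S$, and reflect evenly at the outer boundary if necessary. We obtain two equations in one space variable, with $\|S\|_{L^1}\le Cr_0^{2-n}$ and $\|I\|_{L^1}\le Cr_0^{-n}$ at each time. We work on nested cylinders of unit size, truncated at $t=0$.

In one dimension, potentials in $L^\infty_tL^1_r$ and lower order coefficients in $L^4_{t,r}$ are subcritical. For such equations, the local maximum estimate \cite[Ch.~III, \S8]{LSU} bounds a solution in terms of its $L^1$ norm, its initial values and the source. By scaling, the constant is polynomial in the norms of the coefficients. This first bounds $I$; in case (ii) we skip this step.

For a cut-off $\zeta$, the distribution $(\partial_t-d\partial_r^2)(\zeta I)$ is now the sum of a measure of bounded mass at each time and the $r$-derivative of a bounded function. The estimate $\|\partial_re^{\tau\partial_r^2}\|_{L^1\to L^4}\le C\tau^{-7/8}$ and the Calder\'on--Zygmund inequality bound $I_r$ in $L^4_{t,r}$. The local maximum estimate then bounds $S$. Finally, $(\partial_t-d\partial_r^2)(\zeta I)$ is bounded in $L^4_{t,r}$ for a smaller cut-off, so $I_r$ is bounded. All these bounds are polynomial in $K/r_0$, and in $K$ alone in case (ii).
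\end{proof}

Let $m(r,t)=\int_0^rS(y,t)y^{n-1}dy$. With $\ve=1$ and $k=k_3$ we have
\begin{equation}\label{mI}
m_t=\ve a\Big(m_{rr}-\frac{n-1}rm_r\Big)+m_rI_r+E,\qquad I_t=\ve d\Delta I+SI-kI,
\end{equation}
where $E=\int_0^r(k_2-k_1S)Iy^{n-1}dy$. Other values of $\ve$ will arise by scaling. We write $\dv v=r^{1-n}(r^{n-1}v)_r$. Subscripts on $B$ denote partial derivatives with respect to its three arguments.

\begin{lemma}\label{identity}
Assume \eqref{mI}, and let $B(m,r,t)$ be $C^2$ in $(m,r)$ and $C^1$ in $t$. Evaluate it at $m=m(r,t)$, and put $Z=I-B$, $f=I_r-B_r$, $g=B_mm_r$. Then
$$\big(e^{Z/\ve}\big)_t=\dv\big(e^{Z/\ve}(df-ag)\big)+\ve^{-1}e^{Z/\ve}Q,$$
where
\begin{equation}\label{Q}
\begin{split}
Q={}&-df^2-ag^2-gB_r+SI-kI-B_t-B_mE\\
&+\ve\Big[d\Big(B_{rr}+\frac{n-1}rB_r\Big)+B_{rm}m_r+aB_{mm}m_r^2+\frac{2a(n-1)}rg\Big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $B_mm_rI_r=gf+gB_r$ and
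\begin{align*}
\Delta I&=\dv f+B_{rr}+\tfrac{n-1}rB_r+B_{rm}m_r,\\
B_m\big(m_{rr}-\tfrac{n-1}rm_r\big)&=\dv g-\tfrac{2(n-1)}rg-B_{mm}m_r^2-B_{rm}m_r.
\end{align*}
Since $a+d=1$, this gives $Z_t=\ve\dv(df-ag)+Q+df^2-fg+ag^2$. The last three terms add up to $(f-g)(df-ag)=Z_r(df-ag)$.
\end{proof}

\section{A priori estimates for concentrated data}

In this section and the next, $n\ge3$, $A>1$ is fixed, and the data satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le S_0\le A\rho^{-n}\ \text{in }\Omega,\qquad S_0\le A\ \text{for }|x|\le\rho,\qquad\int_\Omega S_0\le A,\\
\int_{|x|<2\rho}S_0\ge\frac1A,\qquad I_0\ge\frac1A,\qquad\|I_0\|_{W^{1,\infty}}\le A.
\end{gathered}
\end{equation}
Put $\kappa=10^{-5}$ and $\nu=n-2\kappa$. Aiming at a contradiction, we assume throughout that
\begin{equation}\label{contra}
T_m>\rho^\nu.
\end{equation}
The constants $c,C$ depend only on $A$, $n$ and the parameters, and $\rho$ is small in terms of these quantities. The boundedness of the solution on $[0,\rho^\nu]$, which follows from \eqref{contra}, is used only qualitatively.

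\subsection{The front and the cavity}

Define
\begin{gather*}
F_0(t)=\max\big\{r\in[0,\rho]:\ m(y,t)\le y^{n-3/2}\text{ for all }y\le r\big\},\\
F(t)^\nu=\inf_{0\le s\le t}\big(F_0(s)^\nu+s\big)-t.
\end{gather*}
Let $[0,T_0)$ be the interval on which the last expression is positive, so that $T_0\le\rho^\nu$. We call $F$ the \emph{front}. The function $F_0$ is upper semicontinuous, and by \eqref{contra} it has a positive infimum. Hence $F$ is left-continuous and decreases from $F(0)=\rho$ to $0$. Also $F\le F_0$, and $F(t)^\nu+t$ is nonincreasing.

\begin{lemma}\label{cavity}
If $t<T_0$ and $r+4r^{5/4}\le F(t)$, then $I(r,t)\le2A$ and $m(r,t)\le Cr^{n-1}$. The jump of $F$ at $t$ is at most $4F(t)^{5/4}$.
\end{lemma}

\begin{proof}
\emph{Step 1: $I$ is almost constant.} For $0<\vartheta\le1$ let
$$\mathcal C_\vartheta=\{(x,t):t<T_0,\ |x|+\vartheta|x|^{5/4}\le F(t)\},\qquad\mathcal I(\vartheta)=\sup_{\mathcal C_\vartheta}I.$$
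For $(x,t)\in\mathcal C_\vartheta$, the variation-of-constants formula gives
$$I(x,t)\le I_0(0)+C\rho+\int_0^t\!\!\int_\Omega G(x,y,t-s)(SI)(y,s)\,dy\,ds,$$
where the Neumann heat kernel satisfies $G(x,y,\tau)\le C\tau^{-n/2}e^{-c|x-y|^2/\tau}$.

By radial symmetry, $S(\cdot,s)1_{\{|y|\le F(s)\}}$ has mass at most $C\varrho^{n-3/2}$ on every ball of radius $\varrho$. Its integral against $G$ is thus at most $C(t-s)^{-3/4}$. So the points $(y,s)\in\mathcal C_{\vartheta/2}$ contribute at most $C\rho^{1/2}\mathcal I(\vartheta/2)$.

At all other points, $|y|-|x|\ge c\vartheta|y|^{5/4}$ and $t-s\le F(s)^\nu\le C\min\{|y|,\rho\}^\nu$. We have $G\le C_i\tau^i|x-y|^{-n-2i}$ for every $i$, and $\nu>5/2$. Fixing $i$ large, we get $G\le C\rho\vartheta^{-n-2i}$ at these points. By \eqref{L1},
$$\mathcal I(\vartheta)\le I_0(0)+C\rho\vartheta^{-n-2i}+C\rho^{1/2}\mathcal I(\vartheta/2).$$
The finite number $\sup_\vartheta\vartheta^{n+2i}\mathcal I(\vartheta)$ is therefore at most $C$. Inserting this and using the lower bound in \eqref{L1}, we obtain $|I-I_0(0)|\le C\rho^{1/2}$ on $\mathcal C_1$.

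\emph{Step 2: an $L^n$ bound.} Let $\phi(I)=1+(I_0(0)+\epsilon-I)^2/\epsilon$, where $\epsilon$ is a small constant. On $\mathcal C_1$ we have $1\le\phi\le2$, $-4\le\phi'\le0$ and $\phi''=2/\epsilon$. Let $\omega\ge0$ be a weight supported in $\mathcal C_1$. In $\frac d{ds}\int S^n\phi\omega$, the terms quadratic in $(\nabla S,\nabla I)$ are at most
$$\int\Big(-cS^{n-2}|\nabla S|^2+CS^{n-1}|\nabla S||\nabla I|-\Big(\frac{2d}\epsilon-C\Big)S^n|\nabla I|^2\Big)\omega,$$
with $c,C$ independent of $\epsilon$. Fix $\epsilon$ so that this form is negative definite. Since $\phi'S^{n+1}I\le0$, Young's inequality gives
\begin{equation}\label{Ln}
\frac d{ds}\int S^n\phi\omega\le C\int(S^n+1)\omega+\int S^n\phi\Big(\omega_s+C\frac{|\nabla\omega|^2}\omega\Big).
\end{equation}
Fix $t$, define $r_1$ by $r_1+4r_1^{5/4}=F(t)$, and put $\varrho(s)=(F(t)^\nu+t-s)^{1/\nu}\le F(s)$ for $s\le t$. Take $\omega=\zeta^2e^{-\Psi}$ with
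$$\zeta=\zeta_0\Big(\frac{\varrho(s)-r}{r^{5/4}}\Big),\qquad\Psi=\frac{c_0(r-r_1)_+^2}{\varrho(s)^\nu},$$
where $\zeta_0$ is smooth, vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. As $\Psi_r^2=4c_0\Psi_s$, for small $c_0$ the last bracket in \eqref{Ln} is at most $Ce^{-\Psi}(|\zeta_s|+\zeta_r^2)$.

Where this does not vanish, $r$ is comparable to $\varrho$ and $r-r_1\ge cr^{5/4}$, so $\Psi\ge cr^{5/2-\nu}$. There $S+|\zeta_s|+|\zeta_r|\le r^{-C}$ by Lemma \ref{poly}. The last integral in \eqref{Ln} is therefore at most $C$, and Gronwall's lemma gives $\int_{|x|<r_1}S^n(\cdot,t)\le C$. H\"older's inequality yields the bound on $m$.

In particular, $m(r,t)<r^{n-3/2}$ for $0<r\le r_1$. Hence $F_0\ge r_1$ near $t$, which bounds the jump of $F$.
\end{proof}

\subsection{A two-point estimate}

\begin{lemma}\label{twopoint}
Let $t<T_0$, $0<R\le F(t)$, $\Lambda=\ln(1/R)$ and $\Lambda^2/R\le\lambda\le R^{-n}$. For $r\in[R/2,1]$ and $y\in[R/4,1]$,
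$$\sqrt{I(r,t)}\le\sqrt{I(y,t)}+2\Lambda+\lambda|r-y|+\frac{CR^{1-n}}\lambda\cdot\begin{cases}m(r,t),&y\le r,\\1,&y>r.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $\|I(\cdot,s)\|_{L^\infty}\le F(s)^{1/2-n}$ for $s<t$. Indeed, take $R=F(t)$, $y=R/2$ and $\lambda=\Lambda^2R^{(1-n)/2}$ in the conclusion. With Lemma \ref{cavity} this gives the better bound $\|I(\cdot,t)\|_{L^\infty}\le C\Lambda^4F(t)^{1-n}$, so the assumption propagates by continuity. As $F(s)^\nu\ge T_0-s$ and $\nu>n-1/2$, it implies $k_1\int_0^t\|I\|_{L^\infty}\le1$.

For $\vs=\pm1$ let $\mathcal D_\vs=\{(r,y)\in[R/2,1]\times[R/4,1]:\vs(r-y)\ge0\}$. For $s\le t$ put
$$w=m\exp\Big(k_1\int_0^s\|I\|_{L^\infty}\Big)\quad(\vs=1),\qquad w=C_0(1+s)-m\quad(\vs=-1),$$
where $m=m(r,s)$ and $C_0$ is an upper bound for $m$ and $E$. Let
$$u=\sqrt{I(y,s)},\qquad\alpha=(R/2)^{1-n}/\lambda,\qquad V=\Lambda+u+\alpha w+\lambda|r-y|.$$
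For each $y$ we apply Lemma \ref{identity} with $B=V^2$. It suffices to show $Z\le\Lambda^2$ on $\mathcal D_\vs\times[0,t]$. Initially $Z<0$. We assume $Z\le\Lambda^2$ up to some time and improve this to $Z\le C\Lambda$.

We have
$$|g|\ge2V\alpha m_r,\qquad gB_r=2V\lambda|g|,\qquad B_{rm}m_r=\frac{\lambda|g|}V,\qquad B_{mm}m_r^2=\frac{g^2}{2V^2}.$$
The choice of $w$ gives $-B_t-B_mE\le-2Vu_t$. Since $I\le2V^2$, also $SI\le V\lambda|g|$. As $\lambda\ge\Lambda^2/R$, the terms of \eqref{Q} containing $g$ have a nonpositive sum, and
$$Q\le2d\lambda^2+2d(n-1)\vs V\lambda/r-2Vu_t-k_3I.$$
Now $u_t\ge d\Delta u+du_y^2/u-k_3u/2$, $V_y=u_y-\vs\lambda$ and $Z_y=-2VV_y$. Therefore
\begin{align*}
e^ZQ\le{}&-\dv_y\big(2dVV_ye^Z\big)+2de^Z\Big[\lambda^2-(2V^2-1)V_y^2-\frac Vuu_y^2\Big]\\
&+2d(n-1)V\lambda\vs\Big(\frac1r-\frac1y\Big)e^Z+k_3(Vu-I)e^Z.
\end{align*}
The square bracket is nonpositive by the Cauchy--Schwarz inequality, because $\lambda=|u_y-V_y|$ and $\frac uV+\frac1{2V^2-1}\le1$. The next term is nonpositive on $\mathcal D_\vs$, and the last is at most $-k_3Ze^Z\le k_3$. Thus
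$$(e^Z)_t\le\dv_r\big(e^Z(df-ag)\big)-\dv_y\big(2dVV_ye^Z\big)+k_3.$$

Integrate over $\mathcal D_\vs$ with the weight $(ry)^{n-1}$. On the side $r=1$ of $\mathcal D_1$ we have $f<0\le g$, and on the side $y=1$ of $\mathcal D_{-1}$ we have $V_y=\lambda$. These sides give nonpositive contributions.

On all other sides $Z<0$. This is clear on the diagonal, and follows from Lemma \ref{cavity} at $r=R/2$. At $y=R/4$, the same lemma gives $V(r,R/4)\ge V(r,R/2)+\Lambda^2/8$, whence $Z(r,R/4)\le\Lambda^2-\Lambda^4/64$.

By Lemma \ref{poly}, the fluxes through these sides are at most $R^{-C}$, so $\iint e^Z\le R^{-C}$. The same lemma gives $|Z_r|+|Z_y|\le R^{-C}$. Hence $Z\le C\Lambda$.
\end{proof}

\subsection{Rescaling near the front}\label{scale}

Let $0<R\le\rho/3$, $R^\kappa\le M\le C$ and $0\le t_0<T_0$. We pass to the variables
$$\frac rR,\qquad\frac{M(t-t_0)}{R^n},\qquad\frac mM,\qquad\frac{R^nS}M,\qquad\frac{R^{n-2}I}M,$$
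and denote them again by $r,t,m,S,I$. Then $m_r=r^{n-1}S$, and \eqref{mI} holds with
$$\ve=R^{n-2}/M\le R^{1-\kappa},\qquad0\le k\le R^2,$$
and with $E$ multiplied by $R^n/M^2$. Let $X=F/R$ be the rescaled front. Let $t_-$ and $t_+$ be the last times at which $X\ge3$ and $X\ge1/2$, respectively. \emph{From now on all times lie in $[t_-,t_+]$.} We write
$$\Lambda=\ln(1/R),\qquad\ell=\ln\Lambda,\qquad h=h(R)=e^{-\ell^{10}},\qquad\eta=R^{1/4}.$$
A number is called \emph{moderate} if it lies in $[R^{2\kappa},R^{-2\kappa}]$. Fixed powers of $\Lambda$ and $h$ are moderate.

The definition of $F$ and Lemma \ref{cavity} show that $t_+-t_-\le CR^{-2\kappa}$, that the jumps of $X$ are at most $C\eta$, and that
\begin{equation}\label{ahead}
m\le R\ \text{ for }r\le X;\qquad I\le C\ve,\quad m\le CR^{n-1}/M\ \text{ for }r\le X-C\eta.
\end{equation}
Apply Lemma \ref{twopoint} with $R/8$ in place of $R$. For $r,y\in[1/16,9]$ and $R^{1/3}\le\lambda\le R^{-1/3}$ it gives
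$$\sqrt{I(r,t)}\le\sqrt{I(y,t)}+\eta+\lambda|r-y|+Cw/\lambda,$$
where $w=m(r,t)$ if $y\le r$, and $w=1/M$ otherwise. The choice $\lambda^2=(w+\eta)/(|r-y|+\eta)$ yields
\begin{equation}\label{holder}
I(r,t)\le2I(y,t)+Cw|r-y|+CR^{1/4-\kappa}.
\end{equation}
In particular, $I\le C/M$ for $r\le9$. With \eqref{L1} and Lemma \ref{poly} we obtain, on $[1/16,9]$,
\begin{equation}\label{crude}
m+I\le CR^{-\kappa},\qquad I\ge c\ve,\qquad S+|I_r|\le R^{-C},\qquad-R\le E\le R^{n+1}.
\end{equation}

It is convenient to replace $I$ by its running maximum. For an interval $J$ and $K>0$, define
\begin{gather*}
H(r,t)=R^{1/5}+\max_{t_-\le s\le t}I(r,s),\\
H_J(t)=\Big(\frac1{|J|}\int_JH(r,t)^{-1/3}dr\Big)^{-3},\qquad L_J(K,t)=\frac1{|J|}\int_J\ln\Big(2+\frac K{H(r,t)}\Big)dr.
\end{gather*}
Then $H_J$ is nondecreasing and $L_J$ is nonincreasing in $t$. Jensen's inequality gives
\begin{equation}\label{jensen}
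L_J(K,t)\le C\ln\big(2+K/H_J(t)\big).
\end{equation}
In particular, $L_J(K,t)\le C\Lambda$ for $K\le1/R$.

\begin{lemma}\label{envelope}
Let $r,y\in[1/8,8]$ and $s\le t$. Then $H(r,t)\le2H(y,t)$ if $|r-y|\le2\eta$, and
\begin{gather}
H(r,t)\le C\big(I(r,t)+R^{1/5}\big)\le Cm(r,t)(r-X(t))_++CR^{1/5},\label{slope}\\
\ln\frac{H(y,t)}{H(y,s)}\le C+\frac C\eta\int_s^t\!\!\int_{y-\eta}^{y+\eta}S.\label{growth}
\end{gather}
If $J\subset[1/4,7]$ has moderate length and $R^{1/10}\le K\le1/R$, then
\begin{equation}\label{stay}
\int_s^t\!\!\int_J\frac{KS}{K+I}\le C|J|\,L_J(K,s).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{holder}, $I(r,t)\le2I(y,t)+R^{1/5}$ for $|r-y|\le2\eta$. This proves the first claim.

Let $\zeta_\eta$ be a standard mollifier and $\bar I(t)=R^{1/5}+\int\zeta_\eta(r-y)I(r,t)dr$. Then $\bar I$ is comparable to $R^{1/5}+I(r,\cdot)$ for $|r-y|\le\eta$, and
$$\Big|\bar I'-\int\zeta_\eta(r-y)SI\,dr\Big|\le C(\ve\eta^{-2}+k)R^{-\kappa}\le R^{1/3}.$$
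Hence $\bar I(s)\le2\bar I(t)$, which gives the first inequality in \eqref{slope}. Integrating $\bar I'/\bar I$ gives \eqref{growth}. The second inequality in \eqref{slope} follows from \eqref{ahead} and \eqref{holder} with $y=X(t)-C\eta$.

The function $v=\ln(1+K/I)$ is convex and decreasing in $I$, so
$$v_t\le\ve d\Delta v-\frac{KS}{K+I}+k,\qquad0\le v\le C\Lambda.$$
Test with a cut-off which equals $1$ on $J$ and is supported within distance $\eta$ of $J$. This bounds the left side of \eqref{stay} by $C\int_Jv(\cdot,s)+R^{1/5}$. Finally, $v\le C\ln(2+K/H)$. Indeed, $H\le CI$ where $I\ge R^{1/5}$, and elsewhere $\ln(K/H)\ge c\Lambda$.
\end{proof}

By \eqref{slope}, $I\le C$ wherever $m\le1$. Consequently
\begin{equation}\label{unit}
\min\{1,m(r_2,t)\}-m(r_1,t)\le C\int_{r_1}^{r_2}\frac S{1+I}\,dr\qquad(1/4\le r_1\le r_2\le7).
\end{equation}

\subsection{Comparison and transport of mass}

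For $\vs=\pm1$, $m_1\in\mathbb R$ and a starting time $s$, put
$$W=\vs(m-m_1),\qquad w(r,\tau)=W(r,\tau)-e_\vs(\tau-s),\qquad e_1=R^{n+1},\quad e_{-1}=R.$$
Growth of $W$ means inward transport if $\vs=1$, and outward transport if $\vs=-1$. Let $C_1=8^{n-1}$.

\begin{lemma}\label{comparison}
Let $\mathcal D=\{Y_1(\tau)\le r\le Y_2,\ s\le\tau\le t\}$, where $Y_1\ge1/8$ is $1$-Lipschitz and $Y_1+1/8\le Y_2\le8$. Suppose $w\le1/R$ on $\mathcal D$. Let $b(w,r,\tau)$ satisfy $\|b\|_{C^2}\le R^{-1/3}$ and $b_w\le-R^{1/7}$ on $[0,\max_{\mathcal D}w]\times\mathcal D$. Assume that
\begin{itemize}
\item[(a)] at each point of the parabolic boundary, $w\le0$ or $I\le b$;
\item[(b)] $ab_\tau\ge\big(\vs b_r+C_1b_+/|b_w|\big)_+^2$ wherever $w>0$ and $I\ge b$.
\end{itemize}
Then $I\le b+R^{1/2}$ at all points of $\mathcal D$ where $w\ge R^n$.
\end{lemma}

\begin{proof}
We assume the conclusion up to some time and improve it. Where $w>0$, apply Lemma \ref{identity} with
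$$B=b+R^{3/5}(\tau-s)-4\ve\ln w.$$
The function $e^{Z/\ve}$ contains the factor $w^4$, so the identity remains valid when all terms are extended by zero to $\{w\le0\}$.

We have $|B_m|=|b_w|+4\ve/w$, $g=-\vs|g|$ and $\ve B_{mm}\le B_m^2/2$. By \eqref{crude} and the choice of $e_\vs$, also $-B_t-B_mE\le-b_\tau-R^{3/5}$. Hence
$$Q\le-\frac a2g^2+|g|\Big(\vs b_r+\frac{C_1I}{|B_m|}+R^{1/2}\Big)-b_\tau-R^{3/5}+C\ve R^{-1/3}.$$
Moreover $I/|B_m|\le b_+/|b_w|+R^{5/14}$. For $w\ge R^n$ this follows from our assumption, and for $w<R^n$ from $I/|B_m|\le Iw/\ve\le R$.

Maximize over $|g|$. Where $I\ge b$, condition (b) gives
$$Q\le CR^{5/7}-R^{3/5}+CR^{2/3-\kappa}\le0.$$
Where $I<b$, we have $e^{Z/\ve}\le w^4$ and $Q\le R^{-C}$. By (a) and \eqref{crude}, the initial and lateral boundary terms are at most $R^{-C}$. Therefore
$$\int w_+^4\exp\Big(\frac{I-b-R^{3/5}(\tau-s)}\ve\Big)dr\le R^{-C}.$$
The $r$-derivatives of $w$ and $I-b$ are bounded by $R^{-C}$. So wherever $w\ge R^n/2$,
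$$I-b\le R^{3/5}(t_+-t_-)+C\ve\Lambda\le R^{1/2}/2.$$
The lemma follows by continuity in time.
\end{proof}

The first consequence is that mass cannot climb far up the graph of $I$ unless additional mass follows it.

\begin{lemma}\label{climb}
Let $Y:[s,t]\to[1/4,7]$ be $1$-Lipschitz and let $\delta,\sigma,\xi$ be moderate. Suppose that $m(Y(s),s)\ge m_1$. Along the curve $r=Y(\tau)$, suppose that $m\ge m_1-\delta-\sigma$, and that $I\le\sigma\xi$ whenever $m\le m_1$. If
$$Y(t)\le r\le\min\{7,\ \xi+\min Y\}\qquad\text{and}\qquad m(r,t)\le m_1-\delta,$$
then $H(r,t)\le C\sigma\xi$.
\end{lemma}

\begin{proof}
Use Lemma \ref{comparison} with $\vs=-1$, $Y_1=Y$, $Y_2=8$ and
$$b=\frac\xi\sigma z^2,\qquad z=\delta+2\sigma+\frac{C_1\sigma}\xi(r-\min Y)+R^{-10\kappa}(r-7)_+^3-w.$$
Since $m_r\ge0$, we have $w\le\delta+\sigma$ and $z\ge\sigma$. Condition (a) holds because $w\le0$ initially, $b\ge\sigma\xi$ on the curve, and $b\ge R^{-16\kappa}$ at $r=8$. Condition (b) holds because $b_r\ge2C_1z$ and $b/|b_w|=z/2$. At the given point, $w\ge\delta-R^{1/2}$ and $z\le(C_1+3)\sigma$. Thus $I\le C\sigma\xi$ there, and \eqref{slope} finishes the proof.
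\end{proof}

The second consequence is that mass cannot cross an interval without raising $I$ on most of it. For $J=[r_-,r_+]$ we write $r_{\pm1}=r_\pm$. Thus mass enters at $r_\vs$ and leaves at $r_{-\vs}$.

\begin{lemma}\label{transport}
Let $J=[r_-,r_+]\subset[1/4,7]$, and let $\xi=|J|$ and $D$ be moderate. Suppose that
$$W(r_\vs,s)\le0,\qquad W(r_\vs,\cdot)\le D\ \text{ on }[s,t],\qquad H(\cdot,t)\le D\xi\ \text{ on }J.$$
\begin{itemize}
\item[(i)] If $W(r_{-\vs},t)\ge2R^n$ for $\vs=1$, or $W(r_{-\vs},t)\ge R^{1/2}$ for $\vs=-1$, then
$$H_J(t)\ge c\min\Big\{D\xi,\ \frac{\xi^3}{D(t-s)^2}\Big\}.$$
\item[(ii)] If $W(r_{-\vs},t)\ge\delta$ with $\delta$ moderate, then
$$H_J(t)\ge\frac{c\,\xi\delta^2}{D\,L_J(D\xi,s)^2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $j=\min\{D/(t-s),D^2/\xi\}$, so that $R^{5\kappa}\le j\le R^{-6\kappa}$, and write $H=H(\cdot,t)$. The assertion is equivalent to $j^{2/3}\int_JH^{-1/3}\le CD$.

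Suppose this fails with a constant which is large compared with the constant $C_2$ chosen below. Restrict $H^{-1/3}$ to $[r_-+\eta,r_+-\eta]$, mollify at scale $\eta$, and multiply by a suitable factor at most $1$. By Lemma \ref{envelope} we obtain a smooth $\varphi$, supported in $J$, with
$$0\le\varphi\le2H^{-1/3},\qquad|\varphi'|\le CR^{-19/60},\qquad j^{2/3}\int\varphi=(C_2+3)D.$$
Work on $[1/8,r_+]$ if $\vs=1$ and on $[r_-,8]$ if $\vs=-1$. Take $b=z_+^3/j+R^{1/7}z$, where
$$z=2D+C_2j(\tau-s)-j^{2/3}\Big|\int_{r_\vs}^r\varphi\Big|+R^{-10\kappa}\operatorname{dist}(r,J)^3-w.$$
Since $19/60<1/3$ and $\kappa=10^{-5}$, the size conditions of Lemma \ref{comparison} hold.

Initially $w\le0$. At $r_\vs$ we have $z\ge D$, so $b\ge D\xi\ge I$. At the other end, $b\ge R^{-20\kappa}\ge I$. This verifies (a).

Where $I\ge b$ we have $z_+^3\le jH$. Since $H\ge R^{1/5}$,
$$|b_w|=3z_+^2/j+R^{1/7}\le4j^{-1/3}H^{2/3}.$$
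Also $\vs b_r\le|b_w|j^{2/3}\varphi$ and $b_+/|b_w|\le z_+\le(j|b_w|)^{1/2}$. The right side of (b) is therefore at most $Cj|b_w|$, with $C$ independent of $C_2$. As $b_\tau=C_2j|b_w|$, condition (b) holds for $C_2=C/a$.

At $(r_{-\vs},t)$ we have $w\ge R^n$ and $z\le-D$. Lemma \ref{comparison} gives $I\le-R^{1/7}D+R^{1/2}<0$, which is impossible.

(ii) For $0<v<\delta/2$, let $t_v$ be the first time after $s$ with $W(r_{-\vs},t_v)=v+R^{1/2}$. Let $s_v$ be the last time in $[s,t_v]$ with $W(r_\vs,s_v)\le v$. On $(s_v,t_v)$ we have
$$W(r_{-\vs},\cdot)-R^{1/2}<v<W(r_\vs,\cdot).$$
By Fubini's theorem and \eqref{stay} with $K=D\xi$,
$$\frac\delta2\inf_v(t_v-s_v)\le\int_s^t\Big(R^{1/2}+\int_JSr^{n-1}dr\Big)d\tau\le C\xi L_J(D\xi,s).$$
Apply (i) to $W-v$ on $[s_v,t_v]$ for a nearly optimal $v$, and use $\delta\le D$.
\end{proof}

The ball $\{r\le3\}$ is almost empty at time $t_-$. Any mass found there later has therefore left a trace behind it.

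\begin{lemma}\label{trace}
Let $J=[r_-,r_+]\subset[1/4,3]$ have length $\xi\ge h/10$, and let $m(r_-,t)\ge1/\Lambda$. Then
$$L_J(\xi,t)\le C\ln(\Gamma\Lambda),\qquad\text{where }\Gamma=(r_+-X(t))/\xi.$$
\end{lemma}

\begin{proof}
By \eqref{ahead}, $\Gamma\ge1$. Split $J$ into $\lceil\Lambda^2\rceil$ equal intervals. On $J$, the nondecreasing function $\bar m(r)=\max_{[t_-,t]}m(r,\cdot)$ lies between $1/\Lambda$ and $CR^{-\kappa}$. So it more than doubles across at most $\Lambda$ of these intervals. Together they contribute at most $C$ to $L_J(\xi,t)$.

Let $J'=[r_-',r_+']$ be one of the others, and let $\bar m(r_-')=m(r_-',t')=2\delta$. Apply Lemma \ref{transport}(ii) on $J'\times[t_-,t']$ with $\vs=1$, $m_1=R$ and $D=\Gamma\Lambda^3\delta$. Its hypotheses follow from \eqref{ahead}, \eqref{slope} and $\bar m(r_+')\le4\delta$. Since $L_{J'}\le C\Lambda$, we get $H_{J'}(t)\ge\xi/(\Gamma\Lambda^9)$. Now use \eqref{jensen}.
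\end{proof}

\section{Finite-time blow-up in three and higher dimensions}

\subsection{The speed of the front}

We keep the setting of Subsection \ref{scale}. A \emph{cell} is a closed interval of length $h'=h/10$.

\begin{lemma}\label{speed}
Suppose that $0\in[t_-,t_+]$ and $m(6,0)\ge1/2$. Then $t_+\le C\Lambda^3$.

Suppose in addition that $t_1\ge0$, $X(t_1)\le1$, and $m(X(t)+h,t)\le m_*\le1$ on $[t_1,t_+]$. Then, for $t_1\le s\le t\le t_+$,
\begin{gather}
H_J(t)\ge h^4\quad\text{for every cell }J\subset[X(t)+h',X(t_1)-h'],\label{cell}\\
X(s)-X(t)\le\frac{Cm_*}\Lambda(t-s)+h.\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
Let $t\ge0$ and suppose $m(7,t)\le1/4$. Lemma \ref{transport}(ii), with $\vs=-1$, $m_1=1/2$ and $D=C$, gives $H_{[6,7]}(t)\ge c\Lambda^{-2}$. By \eqref{slope}, $m(7,t)\ge c\Lambda^{-2}$. This last bound therefore holds for all $t\ge0$. Integrating \eqref{unit} with $[r_1,r_2]=[1/4,7]$ and using \eqref{stay}, we obtain $c\Lambda^{-2}t_+\le C\Lambda$.

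Let $J=[r_-,r_+]$ be as in \eqref{cell}. Since the jumps of $X$ are at most $C\eta$, there is $t_J\in(t_1,t]$ with
$$r_--2h'\le X(t_J)\le r_--h'.$$
The term $-t$ in the definition of $F^\nu$ lowers $X^\nu$ by at most $C\Lambda^3R^{2\kappa}/M\ll h$ during $[t_1,t_J]$. Hence $1/2\le F_0/R<r_-$ at some time $t'\in(t_1,t_J]$. At the radius $F_0<\rho$, the inequality defining $F_0$ is an equality. Thus
$$m(r_-,t')\ge cR^{n-3/2}/M,\qquad\text{whereas}\qquad m(r_+,t_1)\le CR^{n-1}/M$$
by \eqref{ahead}. On $J\times[t_1,t_J]$ we have $m\le1$, and $H\le Ch$ by \eqref{slope}. Lemma \ref{transport}(i), with $\vs=1$, $m_1=m(r_+,t_1)$ and $D=C$, gives $H_J(t_J)\ge ch^3\Lambda^{-6}\ge h^4$.

If moreover $r_+\le X(s)-h'$, then $H(\cdot,s)\le2R^{1/5}$ on $J$. On the other hand, $H(\cdot,t_J)\ge h^4/8$ on at least half of $J$. Integrating \eqref{growth} over this half gives
$$c\Lambda h\le\int_s^{t_J}\!\!\int_{r_--\eta}^{r_++\eta}S.$$
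The region of integration lies in $\{r\le X+h\}$. Summing over adjacent cells in $[X(t)+h',X(s)-h']$ proves \eqref{slow}.
\end{proof}

We now choose the scale. In the variables of \eqref{norm}, let
$$\mathcal N=\sup\Big\{F(t)^{-\kappa}\,m\big((1+3h(F(t)))F(t),t\big):\ t<T_0,\ F(t)\le\rho/3\Big\}.$$
By \eqref{contra}, $\mathcal N<\infty$. As $R\to0$, we have $h(RX)/h(R)\to1$ uniformly for $1/2\le X\le1$. So in any of our rescalings,
\begin{equation}\label{Nbound}
m(X(t)+h,t)\le\mathcal NR^\kappa X(t)^\kappa/M\qquad\text{whenever }X(t)\le1.
\end{equation}

We claim that $\mathcal N\ge1$. Otherwise rescale with $R=\rho/3$, $t_0=0$ and $M=m(2\rho,0)$, which lies between two positive constants. Choose $t_1$ with $3/4\le X(t_1)\le1$. Lemma \ref{speed} applies with $m_*=CR^\kappa$ and gives
$$1/5\le X(t_1)-X(t_+)\le CR^\kappa\Lambda^2+h,$$
which is false.

Choose $t_0$ at which the expression defining $\mathcal N$ is at least $\frac12(1+(3/4)^\kappa)\mathcal N$. \emph{For the rest of this section we rescale with this $t_0$, with $R=F(t_0)$ and with $M=\mathcal NR^\kappa$.} Then $R^\kappa\le M\le C$, $X(0)=1$, and
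\begin{equation}\label{m0}
\tfrac12\big(1+(3/4)^\kappa\big)\le m_0:=m(1+3h,0)\le1.
\end{equation}
By \eqref{Nbound},
\begin{equation}\label{max}
m(X(t)+h,t)\le X(t)^\kappa\qquad(0\le t\le t_+).
\end{equation}
Thus \eqref{cell} and \eqref{slow} hold with $t_1=0$ and $m_*=1$. We shall contradict \eqref{max} by showing that the front keeps almost all of the mass $m_0$.

\subsection{Retention of mass}

First, mass which stays in a neighbourhood of the front must return to the front itself.

\begin{lemma}\label{return}
Let $0\le s<t\le t_+$, $X(s)\le y\le2$ and $m_1\le1$. If $m(y,\cdot)\ge m_1$ on $[s,t]$, then for some $s'\in[s,t]$,
$$m(X(s')+h,s')\ge m_1-C\,\frac{\ell^{10}(y-X(t))+\Lambda h}{t-s}.$$
\end{lemma}

\begin{proof}
We may assume $X(s)+h<y$. Cover $[X(t)+h,y]$ by adjacent cells. Suppose that one of them, $J$, meets $[X(\tau)+h,y]$. If $J\subset[0,1-h']$, then $L_J(1,\tau)\le C\ell^{10}$ by \eqref{cell} and \eqref{jensen}. If $J\subset[1+3h,3]$, the same bound follows from Lemma \ref{trace} at time $0$. There are only boundedly many other cells, and for them $L_J(1,\tau)\le C\Lambda$.

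Apply \eqref{stay} to each cell on the time interval during which it meets $[X(\tau)+h,y]$. Summing, we get
$$\int_s^t\!\!\int_{X(\tau)+h}^y\frac S{1+I}\,dr\,d\tau\le C\ell^{10}(y-X(t))+C\Lambda h.$$
The assertion follows from \eqref{unit}.
\end{proof}

We say that there is an \emph{ejection of type $(\delta,\xi,\theta)$} if, for some $m_1\le1$ and some $0\le s\le t\le t_+$ with $t-s\le\theta\xi$,
\begin{equation}\label{ejection}
m(X(s)+3h,s)\ge m_1,\qquad m(X(s)+\xi,t)\le m_1-\delta.
\end{equation}
Necessarily $\delta\le1$. The next lemma traces an ejection back to a smaller scale. Part (a) gains mass but increases the relative duration $\theta$. Part (b) resets $\theta$ at a cost controlled by the same gain.

\begin{lemma}\label{step}
Suppose there is an ejection of type $(\delta,\xi,\theta)$ with $\delta\ge\ell^{-3}$, $h^{1/2}\le\xi\le1$ and $\theta\le\Lambda^{1/2}$. Then for some $\sigma\ge\ell^{-9}$ there are ejections of both types
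$$\text{\rm(a)}\quad\big(\delta+\sigma,\ \ell^{-10}\xi,\ \ell^{10}\theta\big),\qquad\qquad\text{\rm(b)}\quad\big(\delta-C_3\sigma\ln^2\ell,\ \xi/2,\ \ell^{25}\big).$$
\end{lemma}

\begin{proof}
Take $m_1,s,t$ from \eqref{ejection}. Put
$$Y=X(s)+\ell^{-10}\xi,\qquad J=[r_-,r_+]=[X(s)+\xi/2,\ X(s)+\xi].$$
Define $\sigma\ge0$ by $\min_{[s,t]}m(Y,\cdot)=m_1-\delta-\sigma$. This gives an ejection of type (a).

By \eqref{slow}, $X(s)-X(t)\le\ell^{-10}\xi$. So \eqref{slope} gives $I(Y,\tau)\le C\ell^{-10}\xi$ at all times $\tau\in[s,t]$ with $m(Y,\tau)\le1$. Lemma \ref{climb}, with $\sigma+C\ell^{-10}$ in place of $\sigma$, yields
\begin{equation}\label{Hupper}
H(\cdot,t)\le C(\sigma+\ell^{-10})\xi\quad\text{on }J.
\end{equation}
By Lemma \ref{trace}, $L_J(C\xi,s)\le C\ell$. We now apply Lemma \ref{transport}(ii) three times, with $\vs=-1$.

First, on $[s,t]$ with $D=C$, it gives $H_J(t)\ge c\xi\delta^2\ell^{-2}\ge c\xi\ell^{-8}$. In view of \eqref{Hupper}, this forces $\sigma\ge\ell^{-9}$.

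Second, let $t_1\in(s,t)$ be the first time with $m(r_+,t_1)=m_1-\ell^{-10}$. On $[s,t_1]$ with $D=C$, we get $H_J(t_1)\ge c\xi\ell^{-22}$. By \eqref{jensen},
$$L_J(C\xi,t_1)\le C\ln\ell.$$

Third, put $\delta_1=m(r_-,t_1)-(m_1-\delta)$, and suppose $\delta_1\ge\sigma$. On $[t_1,t]$, the function $W=m(r_-,t_1)-m$ satisfies $W(r_-,\cdot)\le\delta_1+\sigma\le2\delta_1$ and $W(r_+,t)\ge\delta_1$. By \eqref{Hupper} we may take $D=C\delta_1$. We obtain
$$c\xi\delta_1/\ln^2\ell\le H_J(t)\le C\sigma\xi.$$
Hence, whether or not $\delta_1\ge\sigma$,
\begin{equation}\label{once}
m(r_-,t_1)\le m_1-\delta+C\sigma\ln^2\ell.
\end{equation}

If $t_1-s\le\ell^{25}\xi/2$, this is an ejection of type (b). Otherwise, apply Lemma \ref{return} with $y=r_+$ on $[t_1-\ell^{25}\xi/2,t_1]$, where $m(r_+,\cdot)\ge m_1-\ell^{-10}$. It gives a time $s'$ in this interval with $m(X(s')+3h,s')\ge m_1-2\ell^{-10}$. Since $X(s')+\xi/2\le r_-$, \eqref{once} shows that the times $s'$ and $t_1$ give an ejection of type (b).
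\end{proof}

\begin{lemma}\label{noejection}
There is no ejection of type $(\ell^{-3},\ell^{-3},\ell^{25})$.
\end{lemma}

\begin{proof}
Consider an ejection of type $(\delta,\xi,\ell^{25})$ with $\delta\ge\ell^{-3}$ and $h^{1/3}\le\xi\le1$. Put $i_*=\lceil\ln^4\ell\rceil$. Since $\ell^{25+10i_*}\le\Lambda^{1/2}$, we can apply Lemma \ref{step}(a) successively $i_*+1$ times. Let $\sigma_0,\dots,\sigma_{i_*}$ be the gains, and put $G_i=\sigma_0+\dots+\sigma_{i-1}\le1$.

If $C_3\sigma_i\ln^2\ell>G_i/2$ for all $1\le i\le i_*$, then
$$G_{i_*+1}\ge\ell^{-9}\big(1+c/\ln^2\ell\big)^{i_*}>1.$$
So $C_3\sigma_i\ln^2\ell\le G_i/2$ for some such $i$. Using (b) in place of (a) at that step, we find an ejection of type
$$\big(\delta+\ell^{-9}/2,\ \xi',\ \ell^{25}\big),\qquad\xi e^{-C\ln^5\ell}\le\xi'\le\xi.$$
Starting from $\delta=\xi=\ell^{-3}$, we can repeat this $\lceil2\ell^9\rceil$ times, because $\ell^{-3}e^{-C\ell^9\ln^5\ell}\ge h^{1/3}$. We reach an ejection with $\delta>1$, which is impossible.
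\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a ball centred at the origin. Let $d_S,d_I,\chi,\beta,\gamma>0$, $\mu\ge0$ and $A>1$. There is $\rho_0>0$ with the following property. If $0<\rho<\rho_0$ and the radial data $(S_0,I_0)\in C(\overline\Omega)\times W^{1,\infty}(\Omega)$ satisfy \eqref{data}, then the classical solution of \eqref{SIS} blows up:
$$T_m\le\rho^{n-1/2},\qquad\limsup_{t\nearrow T_m}\|S(\cdot,t)\|_{L^\infty}=\infty.$$
\end{theorem}

\begin{proof}
The normalization \eqref{norm} changes $A$, $\rho$ and time by constant factors, and $\nu>n-1/2$. It is therefore enough to refute \eqref{contra}. Assume \eqref{contra}, and work in the rescaling chosen above. Put
$$\delta=m_0-\min_{[0,t_+]}m(2,\cdot)\ge0,$$
and let the minimum be attained at $t^*$. We claim that $\delta\le\ell^{-1/4}$. Suppose not.

For each $t\in[0,t_+]$ there is $s\in[0,t]$ with $t-s\le\ell^{22}$ and
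$$m(X(s)+3h,s)\ge m_0-\delta-\ell^{-3}.$$
Indeed, take $s=0$ if $t\le\ell^{22}$, and use Lemma \ref{return} with $y=2$ otherwise. By \eqref{slow}, $X(s)\le X(t)+\ell^{-3}$. Lemma \ref{noejection} then gives
$$m(X(t)+2\ell^{-3},t)\ge m_0-\delta-2\ell^{-3}.$$
The function $Y(t)=2\ell^{-3}+\sup_{0\le s\le t_+}(X(s)-|t-s|)$ is $1$-Lipschitz. By \eqref{slow}, it satisfies $X+2\ell^{-3}\le Y\le X+3\ell^{-3}$. By \eqref{slope}, $I\le C\ell^{-3}$ on this curve whenever $m\le1$. Lemma \ref{climb}, with $m_1=m_0$, $\sigma=C\ell^{-3}$ and $\xi=2$, gives
$$H(\cdot,t^*)\le C\ell^{-3}\quad\text{on }J=[3/2,2].$$
On the other hand, $L_J(C,0)\le C\ell$ by Lemma \ref{trace}. So Lemma \ref{transport}(ii), with $\vs=-1$ and $D=C$, gives $H_J(t^*)\ge c\delta^2\ell^{-2}$. Thus $\delta\le C\ell^{-1/2}$, a contradiction. The claim is proved.

Since $X(t_+)\le1/2+C\eta$, \eqref{slow} shows that $t_+\ge c\Lambda>\ell^{22}$ and that $X\le3/4$ on $[t_+-\ell^{22},t_+]$. By the claim and Lemma \ref{return}, there is a time $s'$ in this interval with
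$$m(X(s')+h,s')\ge m_0-2\ell^{-1/4}.$$
By \eqref{max}, the left side is at most $(3/4)^\kappa$. Since $\ell\ge\ln\ln(3/\rho)$, this contradicts \eqref{m0} for small $\rho$.
\end{proof}

The data in (R1) satisfy \eqref{data} with $A$ independent of $\rho$, so (R1) follows.

\section{Global existence of radial solutions in the plane}

When $n=2$ and $B_m<0$, the last term in \eqref{Q} equals $-2a|B_m|S$. It can therefore absorb the infection term $SI$ at every radius.

\begin{theorem}\label{plane}
Let $\Omega\subset\mathbb R^2$ be a disc, $d_S,d_I,\chi,\beta,\gamma>0$ and $\mu\ge0$. For all radial data as in Lemma \ref{local}, the classical solution of \eqref{SIS} is global.
\end{theorem}

\begin{proof}
We use the variables of \eqref{norm} and suppose $T_m<\infty$. After a shift in time, the data are smooth and positive. Constants may now depend on the data and on $T_m$, but not on the large parameter $K$ until it has been fixed. Put
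$$\lambda(r)=2/a+\ln(1/r),\qquad w=C_0(1+t)-m,$$
where $C_0$ is an upper bound for $1+m$ and $E$. Then $1\le w\le C$.

\emph{Step 1: $I\le C\lambda$.} Apply Lemma \ref{identity} with $B=\lambda e^{Kw}$. This function is harmonic in $x$ for fixed $m$. Moreover $g\le0$, $gB_r\ge0$, $B_t+B_mE\ge0$, and
$$B_{mm}m_r^2\le g^2,\qquad B_{rm}m_r=\frac{|g|}{\lambda r}\le\frac{a|g|}r.$$
As long as $I\le2B$, we have $SI\le2|g|/(Kr)$, so $Q\le0$ for $K\ge2/a$. The flux vanishes at $r=0$, and at $r=1$ it is at most $e^{CK}$ by Lemma \ref{poly}(i). Thus $\int_\Omega e^Z\le e^{CK}$. The same lemma gives $|Z_r|\le e^{CK}r^{-C}$. Hence $Z\le C(K+\lambda)\le B/2$ for large $K$. By continuity, $I\le2B$ up to $T_m$. Fixing $K$ proves Step 1.

\emph{Step 2: no concentration of mass.} Put $\theta=\min\{1,2d\}$. Since $\theta>d=1-a$, we can fix $\sigma\in(2-2\theta,2a)$. Let $\alpha=\sigma+2\theta-2>0$. We choose a large $l$, and then a new large $K$. For $t_0\le T_m+1$ and $\tau=t_0-t>0$, take
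$$B=e^{Kw}-l\ln m+\sigma\ln r+\theta\ln\tau+\frac{\theta^2r^2}{4d\tau}.$$
Assume, up to some time, that
\begin{equation}\label{boot}
I\le2e^{Kw}\quad\text{wherever }m\ge1/\lambda.
\end{equation}
This is true initially. Since $|B_m|=Ke^{Kw}+l/m$, Step 1 gives $I/|B_m|\le\max\{2/K,C/l\}\le2a-\sigma$ everywhere. Write Lemma \ref{identity} as
$$(e^Z)_t=\dv\Big(e^Z\Big(df-ag+\frac{\theta r}\tau\Big)\Big)+e^Z\widetilde Q,\qquad\widetilde Q=Q-\frac{2\theta}\tau-\frac{\theta r}\tau(f+|g|).$$
Using $B_{mm}\le B_m^2$, we find
\begin{align*}
\widetilde Q\le{}&-d\Big(f+\frac{\theta r}{2d\tau}\Big)^2+\frac{\theta^2-\theta}\tau+\Big(\frac{\theta^2}{2d}-\theta\Big)\frac{r|g|}\tau\\
&+\Big(\sigma-2a+\frac I{|B_m|}\Big)\frac{|g|}r+\frac{lE}m\ \le\ \frac{Cr^2\lambda}m.
\end{align*}
Where $m\ge r$, this is bounded. Where $m<r$, Step 1 gives $e^Z\widetilde Q\le C\tau^{-\theta}e^{-cr^2/\tau}$ if $l$ is large, and this function has bounded integral over $\Omega$. The flux vanishes at $r=0$ and is at most $e^{CK}$ at $r=1$. Gronwall's lemma yields $\int_\Omega e^Z\le e^{CK}$, uniformly in $t_0$. Choosing $t_0=t+\varrho^2$, we get
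\begin{equation}\label{morrey}
\int_0^\varrho m^l\exp\big(I-e^{Kw}\big)\,r\,dr\le e^{CK}\varrho^{2+\alpha}\qquad(0<\varrho\le1).
\end{equation}

By Step 1 and Lemma \ref{poly}(ii), $r m_r+r|I_r|\le\lambda^C$. Suppose $m(r,t)\ge1/(2\lambda)$. On an interval of length $r\lambda^{-C}e^{-CK}$ ending at $r$, we then have $m\ge1/(4\lambda(r))$, and $I-e^{Kw}$ varies by at most $1$. So \eqref{morrey} gives, at $(r,t)$,
$$\exp\big(I-e^{Kw}\big)\le e^{CK}\lambda^Cr^\alpha\le e^{CK}.$$
Thus $I\le e^{Kw}+CK\le\frac32e^{Kw}$ there, if $K$ is large. By continuity, \eqref{boot} and \eqref{morrey} hold up to $T_m$. Fixing $K$ and using $m_r\ge0$, we conclude that $m\le Cr^{\alpha/l}$.

\emph{Step 3: regularity.} By Steps 1 and 2 and radial symmetry, $SI$ has mass at most $C\varrho^{\alpha'}$ on every disc of radius $\varrho$, for some $\alpha'\in(0,1)$. Hence $\|e^{\tau d\Delta}(SI)\|_{L^\infty}\le C\tau^{-1+\alpha'/2}$, and $I$ is bounded. Interpolation with $L^1$ and the smoothing estimates for the Neumann heat semigroup \cite[Lemma 2.2]{LX} give
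$$\|\nabla e^{\tau d\Delta}(SI)\|_{L^q}\le C\tau^{-\frac12-(1-\frac{\alpha'}2)(1-\frac1q)}.$$
This is integrable in $\tau$ for some $q>2$, so $\nabla I$ is bounded in $L^q$. Fix $q_1\in(2,q)$. The variation-of-constants formula for $S$ gives, for $t<T_m$,
$$\sup_{[0,t]}\|S\|_{L^\infty}\le C+C\sup_{[0,t]}\|S\nabla I\|_{L^{q_1}}\le C+C\sup_{[0,t]}\|S\|_{L^\infty}^{1-\frac1{q_1}+\frac1q}.$$
So $S$ is bounded on $[0,T_m)$, contrary to Lemma \ref{local}.
\end{proof}

\begin{remark}
Together with the one-dimensional result of \cite{LX}, Theorems \ref{main} and \ref{plane} show that \eqref{SIS} has radial solutions blowing up in finite time if and only if $n\ge3$. We do not determine the blow-up rate or profile, and we do not treat large nonradial solutions in the plane.
\end{remark}

\end{document}
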